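\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{example}[formula]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathbb K}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Graded filiform Lie algebras and Pascal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B30, 17B70}

\begin{abstract}
We give a short self-contained proof of Millionschikov's classification of $\mathbb N$-graded filiform Lie algebras over a field of characteristic zero. The structure constants of such an algebra form a skew-symmetric Pascal triangle, which determines the algebra and is determined by it up to a scalar. Three quadratic equations settle the small dimensions. One linear identity and one telescoping sum settle all the others. No cohomology is used.
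\end{abstract}

\maketitle

\section*{Introduction}

Filiform Lie algebras, the nilpotent Lie algebras whose descending central sequence is as long as the dimension permits, have been studied since the work of M.~Vergne \cite{V}. A basic role is played by the $\mathbb N$-graded ones, which have a basis with $[e_i,e_j]=c_{ij}e_{i+j}$ and are generated by $e_1,e_2$. For example, they govern the existence of symplectic structures on filiform nilmanifolds \cite{Mill}.

In infinite dimension there are three such algebras, by a theorem of A.~Fialowski \cite{Fial}; see also A.~Shalev and E.~Zelmanov \cite{SZ}. Y.~Khakimdjanov \cite{Kh} showed that over $\mathbb C$ there are finitely many in each dimension $n\ge12$. The full list is due to D.~Millionschikov \cite{Mill}. It consists of six infinite sequences and of one-parameter families in dimensions $7,\dots,11$. His proof builds the algebras by successive central extensions. It rests on the second cohomology, in the relevant weight, of each of these eleven families; for the quotients of the positive Witt algebra this is taken from separate papers. G.~Cairns, A.~Hini\'c Gali\'c and Y.~Nikolayevsky \cite{CHN} noticed that three algebras appear in the list twice. We remove these repetitions.

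We prove the whole classification (Theorem \ref{main}), including the existence of the listed algebras and the fact that no two are isomorphic, without quoting any outside result. The Jacobi identities that contain $e_1$ say that the $c_{ij}$ obey Pascal's rule, so each row of the triangle $(c_{ij})$ is determined by the previous row and any one of its own entries. Very few of the other Jacobi identities are then needed.
\begin{itemize}
\item The triples $(e_2,e_3,e_4)$, $(e_2,e_4,e_5)$, $(e_3,e_4,e_5)$ produce the one-parameter families and single out the Witt algebra.
\item The triples $(e_2,e_3,e_j)$ show that a triangle with $c_{23}>0$ and $c_{ij}\ge0$ for $i<j$ is determined by $c_{23}$ and $c_{34}$. This replaces the cohomology of both $\m_2(n)$ and $\V_n$.
\item If $c_{23}=c_{34}=0$ and the first non-zero row has weight $2k+1$, then $e_{2k+1}$ commutes with $e_2$ and $e_3$. This forces the triangle to end within three rows, and replaces the cohomology of the other four sequences.
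\end{itemize}

Several ingredients are known. Pascal's rule and the use of the entries $c_{k,k+1}$ as coordinates are standard in the Vergne--Khakimdjanov description of filiform algebras as deformations of $\m_0(n)$. The closest earlier work is \cite{Mill2}, where all the Jacobi identities are written out in these coordinates. Our three quadrics are the equations $F_{2,3,0}$, $F_{2,4,0}$, $F_{3,4,0}$ of that paper, and we claim no novelty for them or for their solution. T.~Barron, D.~Kerner and M.~Tvalavadze \cite{BKT} study the same equations in dimensions $9$ to $11$, as well as the central extensions of algebras generated in degrees $1$ and $q>2$. Inductive computations of $[e_2,e_j]$ from the Jacobi identity are used in infinite dimension by A.~Caranti and M.~Vaughan-Lee \cite{CV}. What we add is the treatment of all large dimensions by Propositions \ref{rigid} and \ref{late}, which makes both the cohomology and the general system of equations unnecessary.

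Section 1 fixes the notation and recalls three examples. Section 2 translates the problem into one about triangles, and Section 3 solves it. In Section 4 we note that the same argument gives Fialowski's theorem and works in large positive characteristic.

\section{$\mathbb N$-graded filiform Lie algebras}

The ground field $\K$ has characteristic zero. A \emph{positive} element of $\K$ means a positive rational number.

\begin{definition}
An \emph{$\mathbb N$-graded filiform Lie algebra} of dimension $n\ge3$ is a graded Lie algebra $\g=\bigoplus_{i\ge1}\g_i$ with $\dim\g_i=1$ for $i\le n$, with $\g_i=0$ for $i>n$, and with $[\g_1,\g_i]=\g_{i+1}$ for $i\ge2$.
\end{definition}

Choose non-zero $e_1\in\g_1$, $e_2\in\g_2$ and define $e_3,\dots,e_n$ by applying $\ad e_1$ repeatedly. In this basis
\begin{equation}\label{bracket}
[e_1,e_i]=e_{i+1}\quad(2\le i<n),\qquad
[e_i,e_j]=c_{ij}e_{i+j}\quad(i,j\ge2,\ i+j\le n),
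\end{equation}
and $[e_i,e_j]=0$ for $i+j>n$. We call $i+j$ the \emph{weight} of $c_{ij}$.

\begin{example}
The algebra $\m_0(n)$ has all $c_{ij}=0$.
\end{example}

\begin{example}
The algebra $\m_2(n)$, $n\ge5$, has $c_{2j}=1$ for $j\ge3$ and $c_{ij}=0$ for $i,j\ge3$. The Jacobi identity holds because $\Span(e_3,\dots,e_n)$ is an abelian ideal, contains $[e_1,e_2]$, and $\ad e_2=(\ad e_1)^2$ on it.
\end{example}

\begin{example}
The vector fields $v_i=x^{i+1}\frac{d}{dx}$, $i\ge1$, satisfy $[v_i,v_j]=(j-i)v_{i+j}$. The algebra $\V_n$ is their span modulo $v_{n+1},v_{n+2},\dots$. The basis $e_1=v_1$, $e_i=60\,(i-2)!\,v_i$ for $i\ge2$ (the normalization is that of \cite{CHN}) satisfies \eqref{bracket} with
\begin{equation}\label{witt}
c_{ij}=60\,(j-i)\,\frac{(i-2)!\,(j-2)!}{(i+j-2)!}.
\end{equation}
In particular $c_{23}=10$, $c_{34}=1$, and $c_{ij}$ is positive for $i<j$.
\end{example}

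\section{Filiform Lie algebras as Pascal triangles}

\begin{definition}
A \emph{triangle} of size $n$ is a family $c=(c_{ij})$ of elements of $\K$, indexed by $i,j\ge2$ with $i+j\le n$, such that $c_{ij}=-c_{ji}$ and
\begin{equation}\label{pascal}
c_{ij}=c_{i+1,j}+c_{i,j+1}\qquad(i+j<n).
\end{equation}
Its \emph{row} $w$ consists of the entries of weight $w$. Its \emph{central entries} are the $c_{k,k+1}$. It is a \emph{Lie triangle} if
\begin{equation}\label{jacobi}
J(i,j,l):=c_{jl}\,c_{i,j+l}-c_{il}\,c_{j,i+l}+c_{ij}\,c_{l,i+j}
\end{equation}
vanishes for all $i,j,l\ge2$ with $i+j+l\le n$.
\end{definition}

For the skew-symmetric bracket \eqref{bracket}, the rule \eqref{pascal} is the Jacobi identity on $e_1,e_i,e_j$. It says that $\ad e_1$ is a derivation. The alternating function $J(i,j,l)$ is the coefficient of $e_{i+j+l}$ in
$$[e_i,[e_j,e_l]]+[e_j,[e_l,e_i]]+[e_l,[e_i,e_j]].$$
Hence the $\mathbb N$-graded filiform Lie algebras are exactly the algebras $\g(c)$ defined by \eqref{bracket} from Lie triangles $c$. Applying the derivation $\ad e_1$ to the last expression, we also see that in every triangle
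\begin{equation}\label{pascalJ}
J(i,j,l)=J(i+1,j,l)+J(i,j+1,l)+J(i,j,l+1)\qquad(i+j+l<n).
\end{equation}

\begin{lemma}\label{iso}
Let $c,c'$ be Lie triangles of size $n$. The Lie algebras $\g(c)$ and $\g(c')$ are isomorphic if and only if $c=tc'$ for some $t\ne0$. In that case they are isomorphic as graded algebras.
\end{lemma}

\begin{proof}
Multiplying $e_2,\dots,e_n$ by $t$ multiplies the triangle by $t$. For the converse we may assume $n\ge5$, since smaller triangles are zero. Put $L^i=\Span(e_i,\dots,e_n)$. The ideals $L^3,L^4,\dots$ are the proper terms of the descending central sequence, and $L^2=\{x:[x,L^3]\subset L^5\}$. So any isomorphism $\varphi:\g(c)\to\g(c')$ respects all the $L^i$, and $\varphi(e_i)\equiv\lambda_ie_i'\pmod{L^{i+1}}$ with $\lambda_i\ne0$. The leading terms of the brackets \eqref{bracket} give $\lambda_{i+1}=\lambda_1\lambda_i$ and $\lambda_{i+j}c_{ij}=\lambda_i\lambda_jc'_{ij}$ for $i,j\ge2$. Thus $c=\lambda_2\lambda_1^{-2}c'$.
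\end{proof}

\begin{lemma}\label{row}
{\rm a)} If two triangles $c,c'$ agree in the rows of weight less than $w$, then there is $\delta\in\K$ such that
$$c_{ij}-c'_{ij}=(-1)^i\delta\qquad(i+j=w).$$
If $w$ is even, then $\delta=0$.

{\rm b)} There is exactly one triangle of size $n$ with any prescribed central entries.
\end{lemma}

\begin{proof}
a) By \eqref{pascal}, neighbouring entries in row $w$ of $c-c'$ have sum zero. If $w$ is even, the entry in the middle is zero by skew-symmetry.

b) Put $c_{ii}=0$. Induction on $j-i$ and the rule $c_{i,j+1}=c_{ij}-c_{i+1,j}$, $i<j$, then define all $c_{ij}$ with $i<j$ uniquely from the central entries. The instances $i\ge j$ of \eqref{pascal} follow by skew-symmetry.
\end{proof}

We write $p,q,r,s$ for the central entries $c_{23},c_{34},c_{45},c_{56}$, taking them to be $0$ when their weight exceeds $n$. The first rows of a triangle are as follows; each non-central entry is the one above it minus the one to its right.
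\begin{equation}\label{top}
\begin{array}{c|llll}
w & c_{2,w-2} & c_{3,w-3} & c_{4,w-4} & c_{5,w-5}\\ \hline
5 & p\\
6 & p & 0\\
7 & p-q & q\\
8 & p-2q & q & 0\\
9 & p-3q+r & q-r & r\\
10 & p-4q+3r & q-2r & r & 0\\
11 & p-5q+6r-s & q-3r+s & r-s & s\\
12 & p-6q+10r-4s & q-4r+3s & r-2s & s
\end{array}
\end{equation}
(In row $12$ the next entry is $c_{66}=0$.)

\section{The Jacobi identity and the classification}

\begin{proposition}\label{rigid}
Let $c$ be a Lie triangle of size $n$ such that
\begin{equation}\label{nonzero}
c_{23}+c_{2j}+c_{3j}\ne0\qquad(4\le j\le n-5).
\end{equation}
Then $c$ is the only Lie triangle of size $n$ with its values of $p$ and $q$.
\end{proposition}

\begin{proof}
Let $c'$ be another one, and let $w$ be the first row in which they differ. Then $w\ge9$ by \eqref{top}, and the difference in this row is $(-1)^i\delta$ with $\delta\ne0$. Put $j=w-5$ and consider
$$J(2,3,j)=c_{3j}\,c_{2,j+3}-c_{2j}\,c_{3,j+2}-c_{23}\,c_{5j}.$$
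In each product the first factor has weight less than $w$ and the second has weight $w$. Subtracting the same expression for $c'$ gives $(c_{3j}+c_{2j}+c_{23})\,\delta=0$, a contradiction.
\end{proof}

For $\m_2(n)$ and $\V_n$ the sum in \eqref{nonzero} is positive. Therefore we have

\begin{corollary}\label{two}
A Lie triangle with $(p,q)=(1,0)$ is that of $\m_2(n)$. A Lie triangle with $(p,q)=(10,1)$ is that of $\V_n$.
\end{corollary}

Next we consider $q\ne0$. For $\alpha\in\K$ put
$$A=2\alpha+5,\qquad B=2(\alpha+1)(\alpha+3).$$

\begin{proposition}\label{small}
Let $c$ be a triangle of size $n\ge7$ with $p=\alpha+2$ and $q=1$.

{\rm a)} For $n\le11$ it is a Lie triangle if and only if
$$A\ne0,\ \ r=\frac3A\quad(\text{when }n\ge9),\qquad
B\ne0,\ \ s=\frac{3(4\alpha+1)}{AB}\quad(\text{when }n=11).$$

{\rm b)} If $n\ge12$ and $c$ is a Lie triangle, then $\alpha=8$.
\end{proposition}

\begin{proof}
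The only triples $2\le i<j<l$ with sum at most $11$ are $(2,3,4)$, $(2,3,5)$, $(2,3,6)$ and $(2,4,5)$. By \eqref{pascalJ}, whenever the terms are defined,
$$J(2,3,5)=J(2,3,4),\qquad J(2,3,6)=J(2,3,5)-J(2,4,5).$$
So for $n\le11$ only $J(2,3,4)$ and $J(2,4,5)$ matter. From \eqref{top} we read off
\begin{alignat*}{3}
J(2,3,4)&=c_{34}c_{27}-c_{24}c_{36}+c_{23}c_{45}&&=r(2p+q)-3q^2 &\quad&(n\ge9),\\
J(2,4,5)&=c_{45}c_{29}-c_{25}c_{47}+c_{24}c_{56}&&=s(2p-q-r)-r(4q-6r) &&(n\ge11),\\
J(3,4,5)&=c_{45}c_{39}-c_{35}c_{48}+c_{34}c_{57}&&=3s(q+r)-4r^2 &&(n\ge12).
\end{alignat*}
The first vanishes if and only if $Ar=3$. Then $2p-q-r=2B/A$ and $4q-6r=2(4\alpha+1)/A$, so the second vanishes if and only if $ABs=3(4\alpha+1)$. This forces $B\ne0$, because $4\alpha+1\ne0$ at $\alpha=-1,-3$. Part a) follows. With these values of $r$ and $s$ we have $q+r=2(\alpha+4)/A$, and
$$J(3,4,5)=\frac{18\bigl((4\alpha+1)(\alpha+4)-2B\bigr)}{A^2B}=\frac{18(\alpha-8)}{A^2B}.$$
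This proves b).
\end{proof}

By Lemma \ref{row} b), each value of $\alpha$ allowed in part a) gives exactly one Lie triangle of size $n$. Its algebra is denoted by $\g_{n,\alpha}$.

It remains to consider $p=q=0$. For $k\ge3$ put
\begin{equation}\label{model}
c_{ij}=\begin{cases}
0, & i+j\le2k,\\
(-1)^{i+1}, & i+j=2k+1,\\
(-1)^{i+1}(j-i)/2, & i+j=2k+2,\\
(-1)^{i}(i-2)(j-2)/2, & i+j=2k+3.
\end{cases}
\end{equation}
These numbers are skew-symmetric. They satisfy \eqref{pascal}, in view of the identities $(j+1-i)-(j-i-1)=2$ and $(i-1)(j-2)-(i-2)(j-1)=j-i$. They also satisfy the Jacobi identity, because every product $c_{ab}\,c_{m,a+b}$ in \eqref{jacobi} is zero. Indeed, $c_{ab}\ne0$ and $m+a+b\le2k+3$ force $a+b=2k+1$ and $m=2$, while $c_{2,2k+1}=0$. So for $h=1,2,3$ the rows up to $2k+h$ form a Lie triangle. Its algebra is denoted by $\m_{0,h}(2k+h)$.

\begin{proposition}\label{late}
A non-zero Lie triangle with $p=q=0$ is proportional to the triangle of $\m_{0,h}(2k+h)$ for some $k\ge4$ and $h\in\{1,2,3\}$.
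\end{proposition}

\begin{proof}
Apply Lemma \ref{row} a) with $c'=0$. The first non-zero row has odd weight $2k+1$, and after scaling it is given by \eqref{model}. Since $p=q=0$, we have $k\ge4$. For $m=2,3$ the entries $c_{mk}$ and $c_{m,k+1}$ have weight at most $k+4\le2k$, so they vanish. Hence $J(m,k,k+1)=c_{k,k+1}\,c_{m,2k+1}$, and we obtain
$$c_{2,2k+1}=0\quad\text{if }n\ge2k+3,\qquad c_{3,2k+1}=0\quad\text{if }n\ge2k+4.$$
By Lemma \ref{row} a), the rows $2k+2$ and $2k+3$, if present, are given by \eqref{model}: the former has even weight, and the latter has the same first entry $c_{2,2k+1}=0$.

Suppose that $n\ge2k+4$. Multiply \eqref{pascal} by $(-1)^i$ and sum over $i=3,\dots,k+1$, with $j=2k+3-i$. The right-hand side telescopes:
\begin{equation}\label{sum}
\frac12\sum_{i=3}^{k+1}(i-2)(2k+1-i)=-c_{3,2k+1}-(-1)^kc_{k+2,k+2}=0.
\end{equation}
But the left-hand side is positive. Therefore $n\le2k+3$.
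\end{proof}

These three propositions give the classification.

\begin{theorem}[D.~Millionschikov \cite{Mill}]\label{main}
Over a field of characteristic zero, the following algebras are $\mathbb N$-graded filiform Lie algebras, and every $\mathbb N$-graded filiform Lie algebra of dimension $n\ge3$ is isomorphic to exactly one of them.

{\rm 1)} The six sequences
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
\text{algebra} & \text{range} & \text{constants $c_{ij}$ in \eqref{bracket}}\\
\hline
\m_0(n) & n\ge3 & \text{all zero}\\
\m_2(n) & n\ge5 & c_{2j}=1\ (j\ge3),\quad c_{ij}=0\ (i,j\ge3)\\
\V_n & n\ge12 & \eqref{witt}\\
\m_{0,1}(2k+1) & k\ge4 & \eqref{model},\ i+j\le2k+1\\
\m_{0,2}(2k+2) & k\ge4 & \eqref{model},\ i+j\le2k+2\\
\m_{0,3}(2k+3) & k\ge4 & \eqref{model},\ i+j\le2k+3\\
\hline
\end{array}
$$

{\rm 2)} The five families $\g_{n,\alpha}$, $7\le n\le11$, $\alpha\in\K$, where $\alpha\ne-\frac52$ for $n\ge9$ and also $\alpha\ne-1,-3$ for $n=11$. The constants of $\g_{n,\alpha}$ are the rows $w\le n$ of the following table, in which $A=2\alpha+5$ and $B=2(\alpha+1)(\alpha+3)$.
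$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}
\hline
w & c_{2,w-2} & c_{3,w-3} & c_{4,w-4} & c_{5,w-5}\\
\hline
5 & \alpha+2 & & &\\
6 & \alpha+2 & & &\\
7 & \alpha+1 & 1 & &\\
8 & \alpha & 1 & &\\
9 & \frac{2\alpha^2+3\alpha-2}{A} & \frac{2\alpha+2}{A} & \frac3A &\\
10 & \frac{2\alpha^2+\alpha-1}{A} & \frac{2\alpha-1}{A} & \frac3A &\\
11 & \frac{2\alpha^3+2\alpha^2+3}{B} & \frac{4\alpha^3+8\alpha^2-8\alpha-21}{AB}
 & \frac{3(2\alpha^2+4\alpha+5)}{AB} & \frac{3(4\alpha+1)}{AB}\\[3pt]
\hline
\end{array}
$$
\end{theorem}

\begin{proof}
We have seen that all these algebras exist; the last table is \eqref{top} with the values of $p,q,r,s$ from Proposition \ref{small}. By Lemma \ref{iso} it suffices to list the Lie triangles of size $n$ up to a non-zero factor. There are three mutually exclusive cases.

1) $q\ne0$. Scale so that $q=1$, and put $\alpha=p-2$. For $n\le11$ we get $\g_{n,\alpha}$ by Proposition \ref{small} a), and different values of $\alpha$ give non-proportional triangles. For $n\ge12$ we get $p=10$ by Proposition \ref{small} b), and hence $\V_n$ by Corollary \ref{two}.

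2) $q=0$, $p\ne0$. Scale so that $p=1$. We get $\m_2(n)$ by Corollary \ref{two}.

3) $p=q=0$. By Proposition \ref{late} we get $\m_0(n)$ or $\m_{0,h}(2k+h)$ with $k\ge4$. In a given dimension these are distinguished by their first non-zero row.
\end{proof}

\begin{remark}
In \cite{Mill} the last two rows of \eqref{model} are written with $j$ eliminated, as $(-1)^{i+1}(k-i+1)$ and $(-1)^i\bigl((i-2)k-\frac{(i-2)(i-1)}2\bigr)$, and the value $k=3$ is included in the list. For $k=3$ we have $p=0$ and $q=1$, so $\m_{0,h}(6+h)=\g_{6+h,-2}$. These are the three repetitions found in \cite{CHN}; apart from them the two lists are the same. The bound $k\ge4$ is also needed in Proposition \ref{late}, since $\m_{0,3}(9)$ does extend, to $\g_{10,-2}$.
\end{remark}

\section{Infinite dimension and positive characteristic}

\begin{corollary}[A.~Fialowski \cite{Fial}]
Let $\g=\bigoplus_{i\ge1}\g_i$ be a graded Lie algebra with $\dim\g_i=1$ for all $i$ and $[\g_1,\g_i]=\g_{i+1}$ for $i\ge2$. Then $\g$ is isomorphic to exactly one of the infinite-dimensional versions of $\m_0(n)$, $\m_2(n)$, $\V_n$.
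\end{corollary}

\begin{proof}
The algebra has an infinite Lie triangle. Scale it as in the proof of Theorem \ref{main} and apply that proof to its truncations. In the third case Proposition \ref{late} shows that the triangle is zero. The three algebras differ already modulo the term $L^8$ of the descending central sequence.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds, with the same proof, when the characteristic of $\K$ exceeds $n$. Besides dividing by $2$, by $3$, and by the factors $60$ and $i!$ $(i\le n-2)$ that occur for $\V_n$, we used the characteristic in only three places. In Proposition \ref{small}, for $n\ge11$, we needed the values $-3$ and $-11$ of $4\alpha+1$ to be non-zero. The sum \eqref{nonzero} equals $2$ for $\m_2(n)$ and
$$\frac{10\,(j-2)(j+3)(j+5)}{(j-1)\,j\,(j+1)}$$
for $\V_n$, where $j+5\le n$. The left-hand side of \eqref{sum} equals $\frac14\binom{2k}{3}$, where $2k+4\le n$. None of these numbers vanishes in characteristic greater than $n$.
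\end{remark}

\end{document}
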